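# Special functions in noisy quantum phase estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the absence of noise, optimal phase estimation is described by the prolate spheroidal wave function and the Mathieu function. We extend both descriptions to dephasing noise. The main result concerns the probability that the error after $n$ channel uses exceeds $2T/n$, when $\gamma$ phase flips are expected in total. As $n\to\infty$ and then $T\to\infty$, its minimum over all adaptive strategies is
$$\exp\left[-2T+\left(\tfrac35+o(1)\right)(3\pi\gamma)^{2/3}T^{1/3}\right].$$
For parallel strategies, we also show that a prolate spheroidal function of order one minimizes the limiting average error, and that the Mathieu function remains asymptotically optimal under an energy constraint.

## 1 Introduction

Symmetry reduces many quantum estimation problems to harmonic analysis [2]. For an unknown element of $\mathrm U(1)$, the reduced problems are often solved by special functions, as surveyed by Hayashi [1]. The Mathieu function gives the best input under an energy constraint [4]. The prolate spheroidal wave function asymptotically minimizes the probability that the error exceeds a threshold [3]. For $n$ uses and threshold $2T/n$, this minimum tends to $1-\lambda(T)$, where $\lambda(T)$ is the largest prolate eigenvalue, and Slepian [5] showed that
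$$1-\lambda(T)\sim4\sqrt{\pi T}\,e^{-2T}.$$
Adaptive strategies do not improve this value [6]. Later work treats fixed thresholds [7] and circuit implementations [8].

These optimality results assume a noiseless channel, and [1] leaves their noisy counterparts as an open problem. The closest work is by Hayashi, Liu and Yuan [9]. They proved that Heisenberg scaling survives dephasing exactly when the noise per use is $O(1/n)$, and they computed limiting error distributions for particular estimators. They did not determine the optimal performance.

We study the optimum in that regime. For the threshold probability, Slepian's exponent $2T$ is unchanged, and the noise adds a term of order $T^{1/3}$ whose coefficient we determine exactly. The lower bound covers every adaptive strategy, and one round of feedback attains it. We also identify the special functions that govern the average error of parallel strategies.

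Section 2 sets up the model and two reductions. Section 3 treats the average error and then the threshold probability for a given number of uses. Section 4 adds an energy constraint. Section 5 applies the main result to stronger noise and to other channels.

## 2 Formulation

The unknown qubit channel fixes $|0\rangle\langle0|$ and $|1\rangle\langle1|$ and multiplies $|1\rangle\langle0|$ by $\eta e^{i\theta}$, where $0<\eta\le1$ is known. It is a rotation followed by a phase flip of probability $p=(1-\eta)/2$.

A strategy uses the channel $n$ times and returns $\hat\theta$. An *adaptive* strategy may use arbitrary noiseless operations and memory between the uses. A *parallel* strategy applies all uses to one input, which may be entangled with a reference system.

We take $\theta$ uniformly distributed and read $\hat\theta-\theta$ modulo $2\pi$. The strategies constructed below are covariant, so the results also hold for the worst case over $\theta$. Unless stated otherwise,
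$$N=n/2,\qquad \eta=e^{-2\gamma/n},\qquad\gamma>0,$$
so that $np\to\gamma$.

### 2.1 The common rotation

The channel is an average of rotations by $\theta+g_j$, where $g_1,\dots,g_n$ are independent centered Gaussians of variance $-2\log\eta$. Random-rotation representations, and the mean $g$ of the $g_j$, have been used to bound Fisher information [10, 11]. We apply them to the whole error distribution.

The variables $g$, $(g_j-g)_j$ and $\theta'=\theta+g \pmod{2\pi}$ are independent, and $\theta'$ is uniform. The strategy interacts only with the last two. Hence $X=\hat\theta-\theta'$ is independent of $g$.

Each use contributes a factor $1$ or $e^{\pm i\theta'}$, so $\mathbb E[e^{im\hat\theta}\mid\theta']$ is a trigonometric polynomial of degree at most $n$. Therefore $\mathbb Ee^{imX}=0$ for $|m|>n$. For every adaptive strategy we thus have
$$\hat\theta-\theta=X+g,\qquad \operatorname{Var}g=-\frac{2\log\eta}{n}=\frac{\gamma}{N^2},\tag{1}$$
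where $X$ is independent of $g$ and its density is a trigonometric polynomial of degree at most $n$.

### 2.2 Symmetric encoding

On $m$ qubits, let $P_k$ project onto Hamming weight $k$, and let $|D_k\rangle$ be the uniform superposition of the strings of that weight. Put $G=\begin{pmatrix}1&\eta\\ \eta&1\end{pmatrix}$. The $m$ channels send $|D_k\rangle\langle D_{k'}|$ to
$$e^{i(k-k')\theta}\,P_kG^{\otimes m}P_{k'}\Big/\sqrt{\tbinom mk\tbinom m{k'}}.$$
Schur–Weyl duality gives
$$G^{\otimes m}=\bigoplus_\ell(1-\eta^2)^\ell\,\mathrm{Sym}^{m-2\ell}(G)\otimes I_{d_\ell},\qquad d_\ell=\tbinom m\ell-\tbinom m{\ell-1}.\tag{2}$$
In block $\ell$, weight $k$ corresponds to the symmetric state of weight $k-\ell$ on $M=m-2\ell$ qubits.

An *$m$-use stage* is the following operation on a register with basis $|k\rangle$. Encode $|k\rangle$ as $|D_k\rangle$, apply the channels, measure $\ell$, discard the multiplicity space, and return the weight to the register.

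Let $K_w(r)$ be the mean of $\prod_{j\le w}(2z_j-1)$ over strings $z$ of length $M$ and weight $r$. Since $G_{zz'}=1-p+p(2z-1)(2z'-1)$ for single bits, outcome $\ell$ multiplies $|k\rangle\langle k'|$ by
$$e^{i(k-k')\theta}\langle\beta_\ell(k),\beta_\ell(k')\rangle,$$
where the vector $\beta_\ell(k)$ has components
$$\beta_{\ell,w}(k)=\sqrt{q_\ell(k)\tbinom Mw p^w(1-p)^{M-w}}\;K_w(k-\ell),\qquad q_\ell(k)=d_\ell(1-\eta^2)^\ell\frac{\binom M{k-\ell}}{\binom mk}.\tag{3}$$
These vanish unless $\ell\le k\le m-\ell$, and $\beta(k)=\bigoplus_\ell\beta_\ell(k)$ is a unit vector.

Write $y=2k/m-1$ and $s=\sqrt{1-y^2}$. Let $m\to\infty$ with $mp\to\mu$. Then $q_\ell\to(\mu s^2)^\ell/\ell!$ and $K_w\to y^w$ uniformly. Moreover $|K_w|\le1$, and the binomial weights tend to Poisson weights in total variation. So for each $\ell$, the vector $\beta_\ell$ converges uniformly in norm to $\alpha^\mu_\ell$, where
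$$\alpha^\mu_{\ell,w}(y)=e^{-\mu/2}\frac{(\sqrt\mu\,s)^\ell(\sqrt\mu\,y)^w}{\sqrt{\ell!\,w!}}.\tag{4}$$
Poisson limits for such inputs also appear in [9]. With $\alpha^\mu=\bigoplus_\ell\alpha^\mu_\ell$, we have for complex $y$
$$\|\alpha_\ell^\mu\|^2=\frac{(\mu|s|^2)^\ell}{\ell!}e^{\mu(|y|^2-1)},\qquad\|\alpha^\mu\|^2=e^{\mu(|y|^2+|s|^2-1)}.\tag{5}$$

Every strategy below ends with the canonical measurement $\frac1{2\pi}\sum_{k,k'}e^{i(k-k')\hat\theta}|k\rangle\langle k'|\,d\hat\theta$.

## 3 Constraint on the number of channel uses

### 3.1 Average error

Let $\mathcal E_n$ be the minimum of $\mathbb E[1-\cos(\hat\theta-\theta)]$ over parallel strategies. We first reduce it to a tridiagonal problem, as was done for photon loss in [12].

After purification, the input is $\sum_z\sqrt{\pi_z}|z\rangle|r_z\rangle$ with unit vectors $r_z$. Its output $\rho$ at $\theta=0$ is isometric to $\sqrt\pi\,G^{\otimes n}\sqrt\pi$. For the final measurement $\mathcal M$, the operator $A=\int e^{i\hat\theta}\mathcal M(d\hat\theta)$ is a contraction. Hence
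$$\mathbb E\cos(\hat\theta-\theta)=\operatorname{Re}\sum_k\operatorname{Tr}AP_{k+1}\rho P_k\le\sum_k\|P_{k+1}\rho P_k\|_1.$$

Write $G^{\otimes n}$ as the Gram matrix of vectors $e_z$. The $k$th trace norm is the root fidelity between $\sum_{|z|=k}\pi_z|e_z\rangle\langle e_z|$ and the corresponding operator for $k+1$. It is concave in $\pi$ and invariant under permutations of the qubits, so symmetrizing $\pi$ cannot decrease it.

For symmetric $\pi$, the blocks of $P_{k+1}\rho P_k$ in (2) are nonnegative multiples of the identity. Consequently, among inputs with weight distribution $(\psi_k^2)$, $\psi_k\ge0$, the least error is
$$1-\sum_kF_k\psi_k\psi_{k+1},\qquad F_k=\langle\beta(k),\beta(k+1)\rangle.\tag{6}$$
One $n$-use stage applied to $\sum_k\psi_k|k\rangle$ attains it. This holds for all $n$ and $\eta$.

To take the limit, fix $\delta>0$ and let $|y|\le1-\delta$. The functions $q_\ell$ and $K_w$ are convergent polynomials in $y$ of bounded degree. Hence each component of $N(\beta(k+1)-\beta(k))$ converges uniformly to that of $d\alpha^\gamma/dy$. For $\ell\le\delta N/2$,
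$$\frac{q_\ell(k+1)}{q_\ell(k)}=\frac{(k+1)(n-k-\ell)}{(k+1-\ell)(n-k)}=1+O_\delta(\ell/n),\qquad|K_w(r+1)-K_w(r)|\le\frac{2w}M.$$
The second bound follows by changing a random zero of the string to one.

Since $q_\ell\le(4\gamma)^\ell/\ell!$, the squared components are $O_\delta\big((\ell+w)^2(4\gamma)^\ell\gamma^w/(\ell!\,w!)\big)$. For $\ell>\delta N/2$ the same bound follows from $N<2\ell/\delta$. Dominated convergence gives, uniformly for $|y|\le1-\delta$,
$$2N^2(1-F_k)\to\Big\|\frac{d\alpha^\gamma}{dy}\Big\|^2=\frac\gamma{1-y^2}.$$

With $\psi_{-1}=\psi_{n+1}=0$, twice the quantity (6) equals
$$\sum_k(\psi_{k+1}-\psi_k)^2+2\sum_k(1-F_k)\psi_k\psi_{k+1}.$$
It follows that
$$2N^2\mathcal E_n\to\min_{\psi\in H_0^1(-1,1),\ \|\psi\|=1}\int_{-1}^1\Big(\psi'^2+\frac{\gamma\psi^2}{1-y^2}\Big)dy.\tag{7}$$
Indeed, sampling smooth compactly supported functions gives the upper bound. For the lower bound, the linear interpolants of the optimal $\sqrt N\psi_k$ are bounded in $H^1$. A subsequence converges uniformly and weakly to a unit vector in $H_0^1$. Apply lower semicontinuity, keep the nonnegative potential term only on $|y|\le1-\delta$, and let $\delta\to0$.

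Now let $\nu(c)$ and $\chi_c>0$ be the lowest eigenvalue and its eigenfunction for the prolate spheroidal equation of order one [16],
$$\frac d{dy}(1-y^2)\frac{d\chi}{dy}+\Big(\nu-c^2y^2-\frac1{1-y^2}\Big)\chi=0.$$
The function $\psi=\sqrt{1-y^2}\,\chi_c$ lies in $H_0^1$ and satisfies
$$-\psi''+\frac{c^2-\nu(c)}{1-y^2}\psi=c^2\psi.$$
Being positive, it is the ground state. The function $c^2-\nu(c)$ equals $-2$ at $c=0$ and increases strictly, because $d\nu/d(c^2)=\langle y^2\rangle<1$. It is unbounded, because a test function supported in $|y|\le1/2$ gives $\nu\le c^2/4+O(1)$. We conclude that
$$\lim_{n\to\infty}n^2\mathcal E_n=2c^2,\qquad\text{where } c>0\text{ is the unique solution of } c^2-\nu(c)=\gamma.\tag{8}$$
The optimal limiting profile is $\sqrt{1-y^2}\,\chi_c(y)$.

**Remark.** Knysh, Chen and Durkin [13] found a Schrödinger equation with the potential in (7), through a semiclassical expansion of the Fisher information. Equation (8) shows that this potential gives the exact global error for every $\gamma$, among all parallel strategies. In the same noise regime, Aziz, Smerzi and Wang [14] proved that adaptivity can increase the Fisher information. Fisher information does not determine the exponentially small probabilities considered next.

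### 3.2 Probability of exceeding a threshold

Consider the infimum of $\Pr\{|\hat\theta-\theta|\ge T/N\}$ over adaptive strategies. Let $\underline P(T,\gamma)$ and $\overline P(T,\gamma)$ be its lower and upper limits as $n\to\infty$. In the rest of Section 3, $C$ and all implied constants are absolute, and $C$ may change between occurrences.

**Theorem.** *There is a constant $C_0$ such that, for $T\ge C_0$ and $1/T\le\gamma\le T/C_0$, both $P=\underline P$ and $P=\overline P$ satisfy*
$$\log P=-2T+\frac35(3\pi\gamma)^{2/3}T^{1/3}\Big(1+O\Big(\frac1{\log(T/\gamma)}\Big)\Big)+O(\log T).\tag{9}$$
*Strategies with two stages attain this value.*

Section 3.3 proves the lower bound, and Sections 3.4–3.6 prove the upper bound.

### 3.3 Lower bound

Take strategies whose failure probabilities tend to $\underline P$ along a subsequence. Let $f_n$ be the periodically extended density of $NX$ in (1). It has exponential type at most 2, and $0\le f_n\le(2n+1)/(2\pi N)\le1$. Hence $|f_n(z)|\le e^{2|\operatorname{Im}z|}$.

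A further subsequence converges locally uniformly to an entire function $f$ with the same bound. On the real line, $f\ge0$ and $\int f\le1$. Put $W(t)=\Pr\{|t+Ng|\ge T\}$. The success probability is $\int_{\mathbb R}(1-W)f_n$, so dominated convergence gives
$$\underline P=1-\int f+\varepsilon,\qquad\varepsilon:=\int Wf.\tag{10}$$
We will bound $\int f$ in terms of $\varepsilon$, and may assume $f\not\equiv0$. The Gaussian tail estimate gives
$$\log\frac1{W(t)}\le\frac{(T-|t|)_+^2}{2\gamma}+O(\log T).\tag{11}$$

Set
$$R=\Big(\frac T{3\pi\gamma}\Big)^{1/3},\qquad U=\frac T{2R^2},\qquad T_1=T-U.$$
Then $U^{3/2}=\frac{3\pi}4\gamma\sqrt{2T}$ and $U^2/\gamma=3\pi T/(4R)$. Also, $R$ is large when $C_0$ is large.

Cut the complex plane along the two real half-lines $|t|\ge T_1$. On the cut plane, $\operatorname{Re}\sqrt{T_1^2-z^2}\ge|\operatorname{Im}z|$. Thus $\log|f(z)|-2\operatorname{Re}\sqrt{T_1^2-z^2}$ is subharmonic and bounded above. For real $|x|\le T_1-1$, the maximum principle yields
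$$\log f(x)\le2\sqrt{T_1^2-x^2}+\int_{|t|>T_1}h_x\log f\,dt,\qquad h_x(t)=\frac{\sqrt{T_1^2-x^2}}{\pi|t-x|\sqrt{t^2-T_1^2}},$$
where $h_x$ is the density of harmonic measure.

Jensen's inequality gives $\int h_x\log(Wf/h_x)\le\log\varepsilon$. It also gives $\int h_x\log h_x\le2\log\int h_x^{3/2}\le C\log T$, since $|t-x|\ge1$. With (11) and $r=\sqrt{1-x^2/T_1^2}$, we obtain
$$\log f(x)\le\log\varepsilon+2T_1r+J(x)+O(\log T),\qquad J(x)=\int h_x(t)\frac{(T-|t|)_+^2}{2\gamma}dt.$$
At the origin,
$$J(0)\le\frac2\pi\int_0^U\frac{(U-u)^2}{2\gamma\sqrt{2T_1u}}\,du=\frac{16\,U^{5/2}}{15\pi\gamma\sqrt{2T_1}}=\frac45U\big(1+O(R^{-2})\big).$$

For other $x$, we have $h_x(t)+h_x(-t)\le2h_0(t)/r$, so $J(x)\le\min\{J(0)/r,\ U^2/(2\gamma)\}$. Use the first bound when $r\ge1/2$ and the second when $r<1/2$. As $J(0)\le U^2/(2\gamma)\le T_1$, both give
$$2T_1r+J(x)\le2T_1+J(0).$$

On the remaining set $|t|\ge T_1-1$, (11) bounds the mass of $f$ by $\varepsilon T^{O(1)}e^{(U+1)^2/(2\gamma)}\le\varepsilon T^{O(1)}e^{3T/2}$. Altogether $\int f\le\varepsilon e^{Q}$, where
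$$Q=2T-\tfrac65U\big(1+O(R^{-2})\big)+O(\log T)\ge0.$$
Now (10) gives $\underline P\ge e^{-Q}$. Since $\frac65U=\frac35(3\pi\gamma)^{2/3}T^{1/3}$, this is the lower bound in (9).

### 3.4 Two-stage strategies

The lower bound accounted only for the common rotation. By (4), a stage also multiplies the profile by $s^\ell$, and a matching strategy must compensate for this factor. Since $\ell$ is observed, a short second stage can do so.

Fix $0<\tau<1$ and a real continuous $\psi$ of unit norm on $[-1,1]$. For each $\ell$, choose a $C^1$ map $v_\ell:(-1,1)\to(-1,1)$ such that $Y_\ell=(1-\tau)y+\tau v_\ell$ has $Y_\ell'\ge1/2$. Define
$$\Phi_\ell(t)=\frac1{\sqrt{2\pi}}\int_{-1}^1I_\ell(y)e^{itY_\ell(y)}dy,\qquad I_\ell=\psi\sqrt{Y_\ell'}\;\alpha_\ell^{(1-\tau)\gamma}(y)\otimes\alpha^{\tau\gamma}(v_\ell(y)).$$
We claim that
$$\overline P\le\sum_\ell\int_{|t|\ge T}\|\Phi_\ell(t)\|^2dt.\tag{12}$$

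By Plancherel's theorem, $\psi\mapsto(\Phi_\ell)_\ell$ is an isometry. It therefore suffices to treat $\psi$ with compact support in $(-1,1)$. Put $m_2=\lfloor\tau n\rfloor$, $m_1=n-m_2$ and $L=\lfloor\sqrt n\rfloor$, and use the following strategy.

1. Apply an $m_1$-use stage to the state proportional to $\sum_{k_1}\psi(y)|k_1\rangle$, where $y=2k_1/m_1-1$. Call its outcome $\ell$.
2. Let $V(k_1)=k_1+m_2(1+v_\ell(y))/2$. Controlled on $k_1$, prepare a second register in the uniform superposition of the integers $k_2$ with $V(k_1)\le k_1+k_2<V(k_1+L)$.
3. Apply an $m_2$-use stage to that register. Call its outcome $\ell'$.
4. Relabel the basis by $k=k_1+k_2$ and $j=\lfloor V^{-1}(k)\rfloor-k_1$. Discard $j$ and apply the canonical measurement to $k$.

Here $V'=(n/m_1)Y_\ell'+o(1)$. Step 2 therefore involves $LV'(1+o(1))$ integers, each with $2k_2/m_2-1=v_\ell(y)+o(1)$. In particular, they lie in $[0,m_2]$ for large $n$.

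The condition in step 2 is exactly $0\le j<L$. For a given $k$, every such $j$ has input amplitude $(NL)^{-1/2}\big(\psi/\sqrt{Y_\ell'}+o(1)\big)$, evaluated at $y=Y_\ell^{-1}(k/N-1)$.

For fixed $(\ell,\ell')$, the uniform convergence to (4) now shows that the success probability is a Riemann sum. Its limit is the integral over $[-T,T]$ of the squared norm of the $\ell'$ block of $\Phi_\ell$. Fatou's lemma for the sum over $(\ell,\ell')$ proves (12).

### 3.5 Choice of the feedback and the input

Parametrize the closed upper half-plane by
$$y=\sin\omega,\qquad s=\cos\omega,\qquad\omega=a+ib,\quad|a|\le\pi/2,\quad b\ge0.$$
Then $\operatorname{Im}y=\cos a\sinh b$ and $\operatorname{Re}s=\cos a\cosh b$, and
$$0\le\operatorname{Im}y\le\operatorname{Re}s,\qquad\sinh b\le|s|\le e^b,\qquad s+iy=e^{i\omega}.\tag{13}$$

**The feedback.** Let
$$\xi(y)=\frac{\omega s^2}{(1+s)^2},\qquad\text{so that}\qquad\xi'(y)=\frac s{(1+s)^2}-\frac{2\omega y}{(1+s)^3}.$$
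We have $|1+s|\ge(1+|s|)/\sqrt2$, $|y|\le1+|s|$ and $|\omega|\le\pi/2+\log(1+2|s|)$. These imply $|\xi-\omega|\le C$ and
$$|\xi'|\le C,\qquad\operatorname{Im}\xi\ge b-C,\qquad|y\xi|+|\xi|^2\le C|s|^2.\tag{14}$$

For a small absolute constant $\epsilon_0>0$, set
$$\tau=\frac6{\epsilon_0\log(T/\gamma)},\qquad\ell_0=\epsilon_0\tau T.$$
For $\ell\le\ell_0$ choose
$$v_\ell=y+\frac\ell{\tau T}\xi,\qquad\text{so that}\qquad Y_\ell=y+\frac\ell T\xi.$$
For larger $\ell$ take $v_\ell=y$. By (14),
$$|Y_\ell'-1|\le\tfrac12,\qquad|v_\ell^2-y^2|\le\frac{C\ell}{\tau T}|s|^2\le\tfrac12|s|^2\qquad(\ell\le\ell_0).\tag{15}$$
Thus $v_\ell$ is admissible in Section 3.4. Moreover, $\sqrt{Y_\ell'}$ and $\sqrt{1-v_\ell^2}$ extend analytically to the upper half-plane and continuously to its boundary.

**The input.** For $\operatorname{Re}z>0$ define
$$S(z)=\frac34\int_{-1}^1\frac{1-x^2}{z-ix}dx,\qquad H(z)=z-\frac38\int_{-1}^1\frac{(1-x^2)^2}{z-ix}dx.$$
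Both extend continuously to the imaginary axis, where
$$S(iu)=\frac{3\pi}4(1-u^2)_+-\frac{3i}4\Big(2u+(1-u^2)\log\Big|\frac{1+u}{1-u}\Big|\Big),\qquad\operatorname{Re}H(iu)=-\frac2{3\pi}\big(\operatorname{Re}S(iu)\big)^2.$$

The integral for $S$ shows that $|u|\ge1$, together with $u=\infty$, is mapped bijectively onto the segment $[-3i/2,3i/2]$. For $|u|<1$, the real part of $S$ is positive and determines $|u|$, and the imaginary part determines the sign of $u$.

By the argument principle, $S$ therefore maps the half-plane conformally onto a Jordan domain $D$. Its boundary consists of that segment and a rectifiable arc which stays away from $0$. In particular, $D$ contains a right half-disc centered at $0$.

Define $\varphi$ on $\overline D$ by $\varphi(S(z))=H(z)-1/S(z)$. At infinity, $S=z^{-1}-\frac15z^{-3}+\cdots$ and $H=z-\frac25z^{-1}+\cdots$. Hence $\varphi$ is analytic and odd near $0$, with real coefficients and
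$$\varphi(\sigma)=-\tfrac35\sigma+O(\sigma^3).\tag{16}$$
On the boundary of $D$,
$$\operatorname{Re}\varphi=0\ \text{ on the segment},\qquad\operatorname{Re}\Big(\varphi(\sigma)+\frac1\sigma\Big)=-\frac2{3\pi}(\operatorname{Re}\sigma)^2\ \text{ on the arc}.\tag{17}$$

Put $\gamma'=(1+\tau)\gamma$, and from now on let $R=(T/(3\pi\gamma'))^{1/3}$. We choose the input
$$\psi(y)=\frac1Z\exp\Big(Ts+\frac T{2R}\varphi\Big(\frac sR\Big)+\frac{\gamma's^2}2\Big),\tag{18}$$
where $Z$ normalizes $\psi$. The factor $e^{Ts}$ is a known substitute for the prolate function, whose Fourier tail Barnett [15] estimated by contour deformation. The other two terms adapt it to the noise.

Integrating over $|y|\le T^{-1/2}$ and using (16), we find
$$\log Z^2\ge2T-\frac{3T}{5R^2}-O(\gamma+\log T).\tag{19}$$

### 3.6 Upper bound

Let $\ell\le\ell_0$ and $s/R\in\overline D$. We combine (5) and (15) with the identities
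$$\operatorname{Re}(s^2)+|y|^2-1=2(\operatorname{Im}y)^2,\qquad\operatorname{Re}(s^2)+|s|^2=2(\operatorname{Re}s)^2.$$
Replacing $v_\ell$ by $y$ in (5) changes the exponent by at most $C\gamma\ell|s|^2/T\le C\ell$. Using $\operatorname{Im}y\le\operatorname{Re}s$, we obtain
$$\|I_\ell(y)\|\le\frac{B_\ell}Z|s|^\ell e^{\Psi},\qquad\Psi=\operatorname{Re}\Big(Ts+\frac T{2R}\varphi\Big(\frac sR\Big)\Big)+\gamma'(\operatorname{Re}s)^2.\tag{20}$$
Here $B_\ell=C\sqrt{(C\gamma)^\ell/\ell!}$, and further factors $C^{\ell+1}$ will be absorbed into it. The components of $I_\ell$ are real on $[-1,1]$, so $\|\Phi_\ell(-t)\|=\|\Phi_\ell(t)\|$ and it suffices to consider $t\ge T$.

**The range $T\le t\le16T$.** By Cauchy's theorem, we replace $[-1,1]$ by the rest of the boundary of $\{y:\operatorname{Im}y>0,\ s/R\in D\}$. This contour has length $O(R)$. By (13) and (14),
$$|s|^\ell\,|e^{itY_\ell}|\le e^{\ell b}e^{-T\operatorname{Im}y-\ell b+C\ell}=e^{C\ell}e^{-T\operatorname{Im}y}.$$
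So the feedback cancels the factor $s^\ell$.

Where $s/R$ lies on the segment, $\Psi=\operatorname{Im}y=0$. On the arc, (17) and $T=3\pi\gamma'R^3$ give
$$\Psi-T\operatorname{Im}y=T\operatorname{Re}\Big(e^{i\omega}-\frac1{2s}\Big)=T\operatorname{Re}\frac{e^{2i\omega}}{2s}\le\frac T{2|s|^3}=O(\gamma).$$
Therefore $\|\Phi_\ell(t)\|\le B_\ell Re^{C\gamma}/Z$.

**The range $t\ge16T$.** Put $b_0=2\sqrt{T/t}\le1/2$. Use the contour formed by the two sides $a=\pm\pi/2$, $0\le b\le b_0$, and the top $b=b_0$. On it, $|s|\le2$ and $\operatorname{Im}y\ge b_0\cos a$.

Near $0$ we have $|\operatorname{Re}\varphi(\sigma)|\le C|\operatorname{Re}\sigma|$. Since $R$ is large and $tb_0\ge8T$,
$$\Psi\le2T\cos a\le\tfrac14t\operatorname{Im}y.$$
The function $\xi$ is real on $[-1,1]$ and has bounded derivative, so $|\operatorname{Im}\xi|\le C(\operatorname{Im}y+b_0^2)$. For small $\epsilon_0$ this gives
$$t\operatorname{Im}Y_\ell\ge\tfrac34t\operatorname{Im}y-C\ell.$$
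Finally, $|dy|\le(\cos a+2b_0)|d\omega|$. Hence
$$\|\Phi_\ell(t)\|\le\frac{B_\ell}Z\int(\cos a+2b_0)\,e^{-tb_0(\cos a)/2}\,|d\omega|\le\frac{CB_\ell}Z\Big(b_0^2+\frac1t+\frac1{t^2b_0^2}\Big)\le\frac{CB_\ell T}{Zt}.$$

**Summation.** Since $\sum_\ell B_\ell^2\le Ce^{C\gamma}$ and $R\le T$, the terms $\ell\le\ell_0$ contribute at most $T^{O(1)}e^{C\gamma}/Z^2$ to (12).

For real $y$, the outcome $\ell$ is Poisson with mean at most $\gamma$. As $\ell_0=6T/\log(T/\gamma)$, the remaining terms contribute at most $(e\gamma/\ell_0)^{\ell_0}\le e^{-3T}$. By (19),
$$\log\overline P\le-2T+\frac35\big(3\pi(1+\tau)\gamma\big)^{2/3}T^{1/3}+O(\gamma+\log T).\tag{21}$$
Both $\tau$ and $(\gamma/T)^{1/3}$ are $O(1/\log(T/\gamma))$. This completes the proof of the theorem. ∎

A single stage without feedback corresponds to $\tau=1$, $\ell=0$ and $v_0=y$ in these estimates. Parallel strategies therefore also attain the exponent $2T$, with a second term at most $2^{2/3}$ times the optimal one.

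## 4 Energy constraint

Now fix any $0<\eta<1$ and let $n$ be even. For $E>0$, let $\mathcal E_n(E)$ be the least average error of a parallel strategy whose input satisfies $\sum_k(k-N)^2\langle P_k\rangle\le E$. The noiseless value with unrestricted weights is
$$\kappa(E)=1-\max\Big\{\sum_{j\in\mathbb Z}\psi_j\psi_{j+1}:\ \sum_j\psi_j^2=1,\ \sum_jj^2\psi_j^2\le E\Big\}.$$
By [1, 4], the maximum is attained by the Fourier coefficients of a Mathieu function $\mathrm{ce}_0(\theta/2,q)$, with $q$ determined by $E$. These coefficients may be taken nonnegative.

For a lower bound, condition on the residual rotations in Section 2.1. The strategy becomes a noiseless one with the same weight distribution, so (6) with $\eta=1$ gives $\mathbb E\cos X\le1-\kappa(E)$. Also $\mathbb E\cos g=\eta^{1/n}$.

For an upper bound we estimate $F_k$. Let $J_\pm$ be the collective raising and lowering operators, and put $A_k=(k+1)(n-k)$. Counting paths between strings at Hamming distance one and three gives
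$$\operatorname{Tr}P_kG^{\otimes n}J_+=\tbinom nk(n-k)\eta,$$
$$\operatorname{Tr}P_kG^{\otimes n}J_+J_-J_+=\tbinom nk(n-k)\big(n\eta+(A_k-n)\eta^3\big).$$

Between weights $k$ and $k+1$ in block $\ell$ of (2), the operators $G^{\otimes n}$ and $J_+$ act as nonnegative scalars $x_\ell$ and $\mu_\ell$. The two traces are $\sum d_\ell x_\ell\mu_\ell$ and $\sum d_\ell x_\ell\mu_\ell^3$, while $F_k=\sum d_\ell x_\ell\big/\sqrt{\binom nk\binom n{k+1}}$. Hölder's inequality yields
$$F_k\ge\Big(1+\frac{n(1-\eta^2)}{\eta^2A_k}\Big)^{-1/2}.$$

Truncate the Mathieu coefficients to $|j|\le N/2$, normalize them, and put $k=N+j$. For large $n$ this preserves the energy constraint, and by Chebyshev's inequality it lowers $\sum\psi_j\psi_{j+1}$ by $O(E/n^2)$. On this range $A_k\ge3n^2/16$. Together with (1) and (6), we arrive at
$$1-\eta^{1/n}\big(1-\kappa(E)\big)\le\mathcal E_n(E)\le\kappa(E)+\frac{8(1-\eta^2)}{3\eta^2n}+O\Big(\frac E{n^2}\Big).\tag{22}$$
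Thus the Mathieu input is asymptotically optimal at every fixed noise strength, and the excess error due to the noise has order exactly $1/n$.

## 5 Application to stronger noise and other channels

The theorem identifies how much dephasing Slepian's exponent tolerates. An experimenter can always add noise, so $\underline P$ and $\overline P$ are nondecreasing in $\gamma$ and are at least $1-\lambda(T)$.

If $\gamma=o(T)$, then (9) gives $\log P=-2T+o(T)$. If $\gamma\ge\delta T$ along a sequence, for some small fixed $\delta>0$, then (9) at $\gamma=\delta T$ shows a loss proportional to $T$. Hence, as $T\to\infty$,
$$-\frac{\log P(T,\gamma)}{2T}\to1\quad\Longleftrightarrow\quad\gamma=o(T).\tag{23}$$
The condition says that the flip probability per use, $\gamma/n$, is small compared with the threshold $2T/n$.

The upper bound also extends beyond dephasing. Suppose that the rotation is followed by any known channel $\Lambda_n$ with
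$$\big|\langle1|\Lambda_n(|1\rangle\langle0|)|0\rangle\big|\ge e^{-2\gamma/n}.$$
This includes depolarizing noise, amplitude damping and erasure of strength $O(1/n)$.

Encode $|z\rangle$ as $|z\rangle|z\rangle$ and send the first qubit through the channel. Test whether the output lies in the span of $|00\rangle$ and $|11\rangle$. If it does, undo the encoding. Otherwise, measure the second qubit in the computational basis and keep it.

This procedure preserves populations and multiplies the coherence by $e^{i\theta}\langle1|\Lambda_n(|1\rangle\langle0|)|0\rangle$. A known rotation and additional dephasing turn it into the channel of Section 2. Conversely, $\Lambda_n$ can be absorbed into a noiseless strategy. For fixed $\gamma$ and $T\to\infty$, every such noise therefore satisfies
$$1-\lambda(T)\le\underline P\le\overline P\le\exp\Big[-2T+\big(\tfrac35+o(1)\big)(3\pi\gamma)^{2/3}T^{1/3}\Big].\tag{24}$$

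## 6 Conclusion

We have extended the relations between special functions and phase estimation to dephasing noise. For the threshold probability, (9) gives the first two terms of the optimal exponent over all adaptive strategies. For the average error of parallel strategies, (8) gives the exact limit through a prolate spheroidal function of order one, and (22) shows that the Mathieu input remains asymptotically optimal.

Several questions remain open. We do not know whether feedback is necessary for the coefficient $3/5$, or whether it lowers the average error (8). The theorem takes $n\to\infty$ first, so it does not give the exponent at fixed noise and fixed threshold. For noise other than dephasing, (24) determines only the leading term.
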